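\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,a4}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\K}{\mathcal{K}^*}
\newcommand{\Ko}{\mathcal{K}_0}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Hs}{\mathcal{H}^*}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Oc}{\mathcal{O}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Spectral analysis of the Neumann--Poincar\'e operator on piecewise smooth planar domains with cusps}
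\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Neumann--Poincar\'e operator on a planar domain whose boundary is piecewise $C^2$ and may have corners, cusps and points of tangential contact. We show that each cusp, whatever its shape and order of contact, contributes exactly one copy of the absolutely continuous spectrum $[-1/2,1/2]$, and that the singular spectrum lies in a closed set of measure zero. Under a condition on the width of the cusps, which is automatic for analytic arcs and for touching convex $C^2$ bodies, there is no singular continuous spectrum and the eigenvalues can accumulate only at finitely many thresholds. This extends the theorem of Jung and Lim on two tangent circles. We also obtain the rate of plasmon resonance, and show that a domain with a cusp can have embedded eigenvalues.
\end{abstract}

\tableofcontents

\section{Introduction}
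The quasi-static plasmon resonances of a particle $\Om\subset\RR^2$ are governed by the spectrum of the Neumann--Poincar\'e (NP) operator
\begin{equation}\label{def:K}
\K[\varphi](z)=\frac1{2\pi}\int_{\p\Om}\frac{(z-z')\cdot\nu_z}{|z-z'|^2}\,\varphi(z')\,d\sigma(z'),\quad z\in\p\Om,
\end{equation}
where $\nu$ is the outward unit normal. This operator is self-adjoint on the energy space $\Hs$ of mean-zero densities, and it is compact if $\p\Om$ is smooth; see \cite{KPS} and the survey \cite{AKMP}. In this paper we determine its spectral type on domains with cusps.

For corners, the theory goes back to Carleman \cite{Carleman}. A corner of opening $\theta\in(0,\pi)$ produces the essential spectrum $[-b,b]$ with $b=(\pi-\theta)/(2\pi)$ \cite{PP,BZ}. Kang, Lim and Yu \cite{KLY} diagonalized $\K$ on intersecting disks. For a general piecewise $C^3$ curve with a corner, Perfekt \cite{Perfekt} continued the resolvent meromorphically across the essential spectrum. He deduced that the corner gives absolutely continuous spectrum of multiplicity one, that the eigenvalues are discrete away from $0,\pm b$, and that there is no singular continuous spectrum. Embedded eigenvalues were observed numerically in \cite{HKL} and constructed by Li and Shipman \cite{LS}.

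Less is known beyond Lipschitz boundaries. Maz'ya and Soloviev \cite{MS} studied the solvability of the integral equations of the Dirichlet and Neumann problems on contours with peaks. The essential spectrum has been computed for a bowtie \cite{BDTZ} and for self-similar chains \cite{Ruiz}. The work closest to ours is that of Jung and Lim \cite{JL}, who treated a boundary made of two tangent circles (see also \cite{Aubry}). An inversion turns the circles into parallel lines, on which $\K$ is a Fourier multiplier, and its spectrum $[-1/2,1/2]$ is seen to be purely absolutely continuous. This argument needs the circles to be exact, and we know of no result on the spectral type for general cusps.

In the present paper, $\p\Om$ is a finite union of $C^2$ arcs, whose curvature may blow up like an integrable power at the endpoints. The arcs may form corners and cusps, and two curves may touch tangentially, which counts as two cusps (Definition \ref{def:adm}). To each corner or cusp $e$ we attach its opening $\theta_e\in[0,\pi]$ and the number $b_e=(\pi-\theta_e)/(2\pi)$. Our first main result (Theorem \ref{thm:ac}) makes no assumption on the shape of the cusps. It states that the absolutely continuous part of $\K$ is unitarily equivalent to
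\[
\text{multiplication by }\lambda\text{ on }\ \bigoplus_e L^2(-b_e,b_e),
\]
and that the singular part has its spectrum in a closed null set. In particular, one cusp is enough to give
\[
\sigma(\K)=\sigma_{ac}(\K)=[-1/2,1/2].
\]
The second main result (Theorem \ref{thm:sc}) states that, if the cusps are \emph{tame} (Definition \ref{def:tame}), then
\[
\sigma_{sc}(\K)=\emptyset,
\]
and the eigenvalues other than $0,\pm\frac12,\pm b_e$ have finite multiplicity and can accumulate only at these points. A cusp is tame if its width is comparable to a power of the distance to the tip. It is also tame if its arcs have bounded curvature and its width is monotone, which allows contact of infinite order. We do not know whether tameness can be dropped from the second result. The absence of eigenvalues found in \cite{JL} does not extend to general cusps (Proposition \ref{prop:emb}).

We follow the stationary method of scattering theory (see \cite[Section XI.6]{RS}), including Agmon's idea \cite{Agmon} that an exceptional solution has no outgoing part and therefore decays. The model operators are the strip multiplier of \cite{JL} and the Mellin convolution of a wedge used in \cite{Perfekt}. The new step is the comparison with the model. A cusp of width $h(x)$ resembles a strip in a variable $t$ with $|dt|\approx dx/h$, but the error is of size $h'$, which is never integrable in $t$. We choose the parametrizations of the two arcs so that this error cancels. What is left is controlled by the curvature, and is integrable for every cusp.

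Section 2 fixes the class of domains and the energy space. In Section 3 we compare $\K$ with the model. Sections 4 and 5 treat the absolutely continuous and the singular spectrum, respectively. Section 6 deals with plasmon resonance and embedded eigenvalues.

\section{Preliminary: admissible domains and the energy space}
We identify $\RR^2$ with $\CC$ and write $\la t\ra=(1+t^2)^{1/2}$ and $\widehat g(k)=\int_\RR g(t)e^{-ikt}dt$. The constants in $\lesssim$, $\asymp$ and $O(\cdot)$ may depend on $\Om$, on fixed auxiliary choices, and on a compact range of the spectral parameter.

\begin{definition}\label{def:adm}
Let $0<\alpha\le1$. A bounded open set $\Om$ is \emph{admissible} if $\p\Om$ is a finite union of compact $C^1$ Jordan arcs that meet only at their endpoints (the \emph{vertices}), $\Om$ lies on exactly one side of each arc, and the following hold.
\begin{enumerate}[(a)]
\item Away from its endpoints each arc is $C^2$, with curvature $O(\rho^{\alpha-1})$, where $\rho$ is the distance to the set of vertices.
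\item At each vertex there meet either two arcs, or four arcs of which two leave in one direction and two in the opposite direction.
\end{enumerate}
\end{definition}

An \emph{end} $e$ is a pair of arcs near a vertex: the two arcs in the first case of (b), and each of the two tangent pairs in the second. Let $\theta_e\in[0,\pi]$ be the angle between them. The end is a \emph{cusp} if $\theta_e=0$ and a \emph{corner} otherwise, so a smooth junction is a corner with $\theta_e=\pi$. We set
\[
b_e=\frac{\pi-\theta_e}{2\pi},\qquad \T=\{0,\pm\tfrac12\}\cup\bigcup_e\{\pm b_e\},\qquad \J=(-\tfrac12,\tfrac12)\setminus\T .
\]
After a rigid motion, a cusp consists of two graphs $y_1(x)<y_2(x)$, $0<x\le 2x_0$, with $y_j(0)=y_j'(0)=0$ and $|y_j''|\lesssim x^{\alpha-1}$. Its \emph{width} is $h=y_2-y_1$. The region between the graphs may lie inside or outside $\Om$.

\begin{definition}\label{def:tame}
A cusp is \emph{tame} if
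\begin{equation}\label{tame}
\int_0^{x_0}\bigg(h(x)\int_x^{x_0}\frac{dx'}{h(x')}\bigg)^2x^{3\alpha-3}\,dx<\infty .
\end{equation}
\end{definition}

If $x^{\alpha-1}h(x)$ is comparable to a nondecreasing function, then $x^{\alpha-1}h(x)\int_x^{x_0}dx'/h$ is bounded, and \eqref{tame} follows. This covers $h\asymp x^m$ and hence, by Puiseux expansion, every cusp between analytically parametrized or semialgebraic arcs. With $\alpha=1$ it covers every monotone $h$, and hence two convex $C^2$ bodies that touch at a point.

Let $\Scal[\varphi](z)=\frac1{2\pi}\int_{\p\Om}\ln|z-z'|\varphi(z')\,d\sigma(z')$. The space $\Hs$ is the completion of the mean-zero subspace $L^2_0(\p\Om)$ for
\[
\la\varphi,f\ra_{\Hs}=-\int_{\p\Om}\varphi\,\overline{\Scal[f]}\,d\sigma=\int_{\RR^2}\nabla\Scal[\varphi]\cdot\overline{\nabla\Scal[f]} .
\]
For two tangent circles it is the space $K_0^{-1/2}$ of \cite{JL}. We use the following standard facts. An element of $\Hs$ is a distribution, and $\|\varphi\|_{\Hs}=\sup|\varphi(w)|/\|\nabla w\|_{L^2}$ over compactly supported Lipschitz functions $w$. Since points have zero capacity, it suffices to take $w$ in the space $\mathcal D$ of $C_c^\infty$ functions that vanish near the vertices. A mean-zero $\varphi\in L^1(\p\Om)$ lies in $\Hs$ if $|\varphi|\,d\sigma$ has finite logarithmic energy. The space $\F$ of bounded mean-zero densities that vanish near the vertices is dense in $\Hs$.

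We will see from Lemma \ref{lem:W}, whose proof is purely geometric, that \eqref{def:K} is an integral operator bounded on $L^1(\p\Om)$. Green's formula for a point charge and Fubini's theorem then give
\[
\int_{\p\Om}w\,\K[\varphi]\,d\sigma=\frac12\Big(\int_\Om-\int_{\RR^2\setminus\Om}\Big)\nabla\Scal[\varphi]\cdot\nabla w,\qquad \varphi\in L^1,\ w\in C_c^\infty(\RR^2).
\]
Taking $w=1$ near $\overline\Om$, we get
\begin{equation}\label{mean}
\int_{\p\Om}\K[\varphi]\,d\sigma=\frac12\int_{\p\Om}\varphi\,d\sigma .
\end{equation}
The NP operator on $\Hs$ is the self-adjoint operator, of norm at most $1/2$, defined by
\begin{equation}\label{form}
\la\K[\varphi],f\ra_{\Hs}=\frac12\Big(\int_{\RR^2\setminus\Om}-\int_\Om\Big)\nabla\Scal[\varphi]\cdot\overline{\nabla\Scal[f]} .
\end{equation}
It agrees with \eqref{def:K} whenever $\varphi$ and the integral \eqref{def:K} both lie in $L^1\cap\Hs$.

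\section{The NP operator near corners and cusps}

\subsection{Coordinates on a cusp}
Fix a cusp, take $x_0$ small, and set
\begin{gather*}
\mu=\frac{y_1'+y_2'}2,\qquad H=\frac h{1+\mu^2},\qquad t=\int_x^{x_0}\frac{dx'}{H(x')}\in[0,\infty),\\
V=x^{\alpha-1}h,\qquad \delta=V^{1/2},\qquad r=h/\delta .
\end{gather*}
We regard these quantities as functions of $x$ or of $t$. A prime on them is $d/dx$ and a dot is $d/dt$. Since $h\lesssim x^{1+\alpha}$, we have $\delta\to0$ as $t\to\infty$, $r\lesssim x$, and $h/x\lesssim\delta$. The positivity of $h$ gives Glaeser's inequality \cite{Glaeser}
\[
|h'|\lesssim\delta ;
\]
indeed, $0\le h(x+\tau)\le h+h'\tau+Cx^{\alpha-1}\tau^2$ for $|\tau|\le x/2$, and we take $\tau=\pm cr$ with $c$ small. Consequently $\ln h$ and $\ln V$ have $t$-derivatives $O(\delta)$, and $1/\delta$ is a Lipschitz function of $t$.

Fix a small $c_0>0$. We call $\{t:|t-s|\le c_0/\delta(s)\}$ the \emph{window} of $s$. On it, $h(t)\asymp h(s)$ and $V(t)\asymp V(s)$. The Lipschitz property also gives
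\begin{equation}\label{Vfar}
\la t\ra^{-2}\lesssim V(t),\qquad \la t-s\ra^{-2}\lesssim\min\{V(t),V(s)\}\quad\text{if }|t-s|\gtrsim1/\delta(s).
\end{equation}
With $\epsilon_1=-\frac12$ and $\epsilon_2=\frac12$, we parametrize the two arcs by
\[
\gamma_j(t)=\tilde x_j+iy_j(\tilde x_j),\qquad \tilde x_j=x-\epsilon_jH\mu .
\]
Here $\tilde x_j'=1+O(\delta)$, so $|\dot\gamma_j|=h\,(1+o(1))$.

The next lemma says that both arcs are close to the images of two parallel lines under one quadratic polynomial. We write $\Oc_n$ for a complex number with real part $O(V(s)\la u\ra^n)$ and imaginary part $O(V(s)\la u\ra^{n-1})$.

\begin{lemma}\label{lem:Z}
Let $s$ be large, $j,l\in\{1,2\}$, $d=\epsilon_l-\epsilon_j$, $\zeta=u-id$, and
\[
Z(u)=\frac{\gamma_l(s+u)-\gamma_j(s)}{\dot\gamma_j(s)} .
\]
There is a real number $\beta=\beta(s)=O(\delta(s))$ such that, for $|u|\le c_0/\delta(s)$,
\[
Z=\zeta+\tfrac12\beta\zeta^2+\Oc_3,\qquad \dot Z=1+\beta\zeta+\Oc_2 .
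\]
\end{lemma}
\begin{proof}
Put $\beta=-h'/(1+\mu^2)$ and $B=-H(1+i\mu)$. From $\dot x=-H$ and $H'=-\beta+O(V)$ we obtain $\dot\beta=O(V)$ and $\dot B/B=\beta+O(V)$. Since $y_j'=\mu+\epsilon_jh'$, Taylor's formula gives
\begin{align*}
\gamma_2-\gamma_1&=-H\mu+i(h-H\mu^2)+O(hV)=-iB+O(hV),\\
\dot\gamma_j&=-H\big(1+\epsilon_j\beta\mu+O(V)\big)\big(1+i\mu+i\epsilon_jh'+O(V)\big)=B\big(1-i\epsilon_j\beta+O(V)\big).
\end{align*}
As $d\epsilon_j=-d^2/2$, it follows that
\[
Z(0)=-id-\tfrac12\beta d^2+O(V),\qquad \dot Z(0)=1-id\beta+O(V).
\]
Because $\beta$ is real, integration of $\dot B/B$ gives $B(s+u)/B(s)=1+\beta u+\Oc_2$. Also $\beta(s+u)-\beta(s)=O(V|u|)$. Hence $\dot Z(u)/\dot Z(0)=1+\beta u+\Oc_2$. This proves the formula for $\dot Z$, and the one for $Z$ follows by integration.
\end{proof}

Outside the window we use the following estimates. Let $s$ be large, and let $z\in\p\Om$ be different from all $\gamma_l(t)$ with $|t-s|\le c_0/(4\delta(s))$. Then
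\begin{equation}\label{far}
|z-\gamma_j(s)|\gtrsim r(s),\qquad \frac{h(s)}{|z-\gamma_j(s)|^2}\lesssim\rho(z)^{\alpha-1}.
\end{equation}
For the first, note that $\tilde x_l$ is monotone and changes by $\asymp r(s)$ on each side of $s$ in that range, while $|\tilde x_1-\tilde x_2|\lesssim h=o(r)$. Points outside this end are at distance $\gtrsim x(s)\gtrsim r(s)$. The second estimate follows from $h/r^2=x^{\alpha-1}$ if $\rho(z)\le4x(s)$. Otherwise it follows from $|z-\gamma_j(s)|\gtrsim\rho(z)$ and $h\lesssim x^{1+\alpha}$.

\subsection{The model operator}
On a corner, let $\gamma_j(t)$, $t\ge0$, be the point of the $j$-th arc at arc length $x_0e^{-t}$ from the vertex, and put $V(t)=\la t\ra^{-2}$. Let $\Sigma_0$ be the part of $\p\Om$ outside the ends, parametrized by arc length, and put $V=1$ there. We obtain a parametrization $\gamma$ of $\p\Om$, less its vertices, by the disjoint union $\Sigma$ of $\Sigma_0$ and two half-lines for each end.

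From now on a density $\varphi$ is identified with the function $\varphi(\gamma(t))|\dot\gamma(t)|$ on $\Sigma$. The kernel of $\K$ becomes
\[
\K(t,s)=\frac{\omega(t)}{2\pi}\im\frac{\dot\gamma(t)}{\gamma(t)-\gamma(s)},
\]
where $\omega=1$ if $\Om$ lies to the left of $\dot\gamma$ and $\omega=-1$ otherwise. Functions on a half-line are always extended evenly to $\RR$. We read $\la t-s\ra^{-2}$ as zero unless $t$ and $s$ belong to the same end.

The weight $V$ satisfies
\begin{equation}\label{Vprop}
\rho(\gamma(t))^{\alpha-1}|\dot\gamma(t)|\lesssim V(t),\qquad \int_\Sigma V<\infty,\qquad \int_\Sigma\la t-s\ra^{-2}V(s)\,ds\lesssim V(t).
\end{equation}
The first two hold because $V\,dt\asymp x^{\alpha-1}dx$ on a cusp. For the third, split the integral at the window of $t$ and use \eqref{Vfar}. All three are elementary on a corner.

Moreover, $V\,dt$ has finite logarithmic energy. Outside the corners its density with respect to $d\sigma$ lies in $L^q$ for some $q>1$. On a corner we use $-\ln|\gamma(t)-\gamma(s)|\le\min(t,s)+\ln^+(1/|t-s|)+C$. Thus the mean-zero elements of
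\[
\X=\{g:\ |g|\le CV\text{ for some }C\}
\]
belong to $\Hs$.

For a cusp and for a corner of opening $\theta$, respectively, set
\begin{align*}
p(t)&=\frac1{2\pi(1+t^2)}, & \widehat p(k)&=\tfrac12e^{-|k|};\\
p(t)&=\frac{\sin\theta}{4\pi(\cosh t-\cos\theta)}, & \widehat p(k)&=\frac{\sinh((\pi-\theta)k)}{2\sinh\pi k}.
\end{align*}
If $\theta_e<\pi$, then $\widehat p$ decreases from $b_e$ to $0$ on $(0,\infty)$, with nonzero derivative. For a corner this holds because $k\coth k$ is increasing.

\begin{definition}
The operator $\Ko$ vanishes on $\Sigma_0$ and acts on each end by
\[
(\varphi_1,\varphi_2)\mapsto\omega_e\,(p*\varphi_2,\ p*\varphi_1),
\]
where $\omega_e=1$ if the region of opening $\theta_e$ between the arcs lies in $\Om$, and $\omega_e=-1$ otherwise. We put $\W=\K-\Ko$.
\end{definition}

Thus $\Ko$ has the kernel $\omega_e(p(t-s)+p(t+s))$ between the two half-lines of an end. It is bounded on $L^1(\Sigma)$ and preserves $\X$.

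Fix a real even $\phi\in C_c^\infty(-1,1)$ with $\widehat\phi>0$, for example a Gaussian times the self-convolution of an even bump. Let $\psi=\phi^{(4)}$. Let $P$ be convolution with $\psi$ on each half-line, and zero on $\Sigma_0$. Then $Pa=\int a(s)\psi_s\,ds$, where $\psi_s=\psi(\cdot-s)+\psi(\cdot+s)$ lives on the half-line containing $s$ and has mean zero.

\subsection{Estimates for the remainder}

\begin{lemma}\label{lem:W}
We have $|\W(t,s)|\lesssim V(t)$ for $t,s\in\Sigma$.
\end{lemma}
\begin{proof}
Let $z=\gamma(t)$ and $z'=\gamma(s)$. If they lie on the same arc, then
\begin{equation}\label{same}
|(z-z')\cdot\nu_z|\lesssim\rho(z)^{\alpha-1}|z-z'|^2 .
\end{equation}
This follows from the curvature bound if $|z-z'|\le\rho(z)/2$, and otherwise from the fact that the arc is $C^{1,\alpha}$. The estimate also holds if $z,z'$ lie in the two opposite cusps at one vertex, say $0$, because then $|z-z'|\gtrsim|z|+|z'|$ and $|(z-z')\cdot\nu_z|\lesssim(|z|+|z'|)^{1+\alpha}$. For all other pairs that are not in one end, $|z-z'|\gtrsim1$. In these cases $\Ko(t,s)=0$, and \eqref{Vprop} gives the claim.

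It remains to consider $z=\gamma_l(t)$ and $z'=\gamma_j(s)$ in one end, with $l\ne j$. The term $p(t+s)$ is $O(\la t\ra^{-2})=O(V(t))$.

On a corner with vertex $0$, both $\gamma_j(t)$ and $-\dot\gamma_j(t)$ equal $x_0e^{-t}v_j(1+O(e^{-\alpha t}))$, where $v_j$ is the unit tangent at $0$. Also $|z-z'|\asymp e^{-t}+e^{-s}$. The straight wedge has the kernel $\omega_ep(t-s)$, so
\begin{equation}\label{corner}
|\K(t,s)-\omega_ep(t-s)|\lesssim e^{-t}(e^{-t}+e^{-s})^{\alpha-1}\le e^{-\alpha t}.
\end{equation}

On a cusp we may assume that $s$ is large, since otherwise $|z-z'|\gtrsim1$. Let $t=s+u$ be in the window of $s$. Lemma \ref{lem:Z}, with $d=\pm1$, gives
\begin{gather*}
\re Z=u+\tfrac12\beta(u^2-1)+O(V\la u\ra^3),\qquad \im Z=-d(1+\beta u)+O(V\la u\ra^2),\\
\re\dot Z=1+\beta u+O(V\la u\ra^2),\qquad \im\dot Z=-d\beta+O(V\la u\ra).
\end{gather*}
Hence
\[
\im\frac{\dot Z}{Z}=\frac{\im(\dot Z\overline Z)}{|Z|^2}
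=\frac{d\,(1+\beta u+O(V\la u\ra^2))}{(1+u^2)(1+\beta u+O(V\la u\ra^2))}=\frac d{1+u^2}+O(V).
\]
Since $\omega(t)d=\omega_e$, this is the claim. If $t$ is outside the window, then $p(t-s)\lesssim V(t)$ by \eqref{Vfar}. Let $z''$ be the point of the $l$-th arc with the same abscissa as $z'$, so that $|z'-z''|\asymp h(s)$. By \eqref{same} for the pair $z,z''$ and by \eqref{far},
\[
|(z-z')\cdot\nu_z|\lesssim\rho(z)^{\alpha-1}|z-z''|^2+h(s)\lesssim\rho(z)^{\alpha-1}|z-z'|^2 . \qedhere
\]
\end{proof}

The kernel $\W(t,s)$ need not be integrable in $s$. It becomes so after composition with $P$, as the next two lemmas show.

\begin{lemma}\label{lem:multi}
Let $\chi\in C_c^\infty(-1,1)$ have vanishing moments of orders $0,1,2$, and put
\[
\Psi(Z)=\int\frac{\chi(\tau)}{Z-\tau}\,d\tau,\qquad \Psi_1(Z)=\int\frac{\tau^2\chi(\tau)}{2(Z-\tau)^2}\,d\tau .
\]
On a cusp, let $s$ be large, $z\in\CC$, and $Z=(z-\gamma_j(s))/\dot\gamma_j(s)$. If $|Z|\ge4$, then
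\begin{equation}\label{multi1}
\int\frac{\dot\gamma_j(s)\chi(\tau)}{z-\gamma_j(s+\tau)}\,d\tau=\Psi(Z)+\beta\Psi_1(Z)+O\big(V(s)|Z|^{-2}\big).
\end{equation}
If $|z-\gamma_j(s)|\gtrsim r(s)$, then
\begin{equation}\label{multi2}
\bigg|\int\frac{\chi(\tau)}{z-\gamma_j(s+\tau)}\,d\tau\bigg|\lesssim\frac{V(s)h(s)}{|z-\gamma_j(s)|^2}.
\end{equation}
\end{lemma}
\begin{proof}
By Lemma \ref{lem:Z}, the integrand in \eqref{multi1} is $\chi(\tau)/(Z-\tau-\beta\tau^2/2+O(V))$. Expanding it gives \eqref{multi1}. The moment conditions give $\Psi=O(|Z|^{-4})$ and $\Psi_1=O(|Z|^{-3})$. So the right-hand side of \eqref{multi1} is $O(V|Z|^{-2})$ when $|Z|\gtrsim1/\delta$, which is \eqref{multi2}.
\end{proof}

\begin{lemma}\label{lem:WP}
We have $|\W[\psi_s](t)|\lesssim V(s)\big(V(t)+\la t-s\ra^{-2}\big)$. Consequently
\[
\W Pa:=\int a(s)\W[\psi_s]\,ds\qquad\text{satisfies}\qquad |\W Pa|\lesssim\|a\|_{L^\infty}V .
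\]
\end{lemma}
\begin{proof}
The second assertion follows from the first and \eqref{Vprop}. For bounded $s$, the first follows from Lemma \ref{lem:W}. So let $s$ be large.

Suppose that $s$ lies in a corner. If $t$ is in the same end and $s\le2t+2$, then \eqref{same} and \eqref{corner} give the bound $e^{-\alpha t}\lesssim V(s)V(t)$. If $s>2t+2$, then $\Ko(t,s')$ and $\p_{s'}\K(t,s')$ are $O(e^{t-s})$ on the support of $\psi_s$. Since $\psi_s$ has mean zero, we get the bound $e^{-s/2}\lesssim V(s)V(t)$. If $t$ is outside the end, then $\p_{s'}\K(t,s')=O(|\dot\gamma(t)|e^{-s})$, which again suffices.

Now let $s$ lie on the $j$-th half-line of a cusp. We have $p*\psi=O(\la\cdot\ra^{-6})$, so the reflected term $(p*\psi)(t+s)$ is $O(V(s)V(t))$ by \eqref{Vfar}. If $t$ is not in the window of $s$, then \eqref{multi2}, \eqref{far} and \eqref{Vprop} give $|\K[\psi_s](t)|\lesssim V(s)V(t)$. The remaining term of $\Ko[\psi_s]$ is then $O(V(s)\la t-s\ra^{-2})$ by \eqref{Vfar}.

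Finally, let $t=s+u$ lie in the window, on the $l$-th half-line. For $|u|\le8$ we use Lemma \ref{lem:W}. For $|u|>8$, Lemma \ref{lem:Z} gives $Z=\zeta+\beta\zeta^2/2+O(V|u|^3)$, $|Z-\zeta|\le|\zeta|/4$, and $\dot Z=1+\beta\zeta+O(Vu^2)$. We apply \eqref{multi1} with $\chi=\psi$ and expand about $\zeta$, using $\Psi^{(n)}=O(|u|^{-4-n})$ and $\Psi_1^{(n)}=O(|u|^{-3-n})$:
\[
\int\frac{\dot\gamma_l(t)\psi(\tau)}{\gamma_l(t)-\gamma_j(s+\tau)}\,d\tau
=\Psi(\zeta)+\beta\Big[\zeta\Psi(\zeta)+\tfrac12\zeta^2\Psi'(\zeta)+\Psi_1(\zeta)\Big]+O(Vu^{-2}).
\]
The bracket vanishes, since it equals
\[
\int\psi(\tau)\Big(\frac\zeta{\zeta-\tau}-\frac{\zeta^2-\tau^2}{2(\zeta-\tau)^2}\Big)d\tau=\frac12\int\psi=0 .
\]
As $\im\Psi(\zeta)=2\pi d\,(p*\psi)(u)$, the leading term cancels the corresponding term of $\Ko[\psi_s]$.
\end{proof}

We also need to compare the energy norm with the $L^2(\Sigma)$ norm.

\begin{lemma}\label{lem:energy}
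For $a\in\X$ and mean-zero $\varphi\in\X$,
\[
\|Pa\|_{\Hs}\lesssim\|a\|_{L^2(\Sigma)},\qquad \|P\varphi\|_{L^2(\{t\ge2\})}\lesssim\|\varphi\|_{\Hs}.
\]
\end{lemma}
\begin{proof}
It suffices to work on one half-line, whose image is a graph of small slope over the $x$-axis. Let $\varrho$ be $h$ on a cusp and $x$ on a corner, evaluated at the abscissa of $\gamma(t)$. For small $c>0$, the map
\[
(t,n)\mapsto\gamma(t)+icn\varrho,\qquad t>0,\ |n|<1,
\]
parametrizes a collar that meets $\p\Om$ only at $n=0$. Both singular values of its differential are comparable to $|\dot\gamma(t)|$. Hence Dirichlet integrals on the collar and on the half-strip are comparable.

Since $\psi_s$ has mean zero, the trace and Poincar\'e inequalities on squares give $\|P(w\circ\gamma)\|_{L^2}\lesssim\|\nabla w\|_{L^2(\RR^2)}$. This is the dual form of the first estimate. For $a\in L^2$ with compact support in $[2,\infty)$, the function $w=(1-|n|)Pa(t)$, extended by zero, satisfies $\|\nabla w\|_{L^2}\lesssim\|a\|_{L^2}$ and $\varphi(w)=\int a\,P\varphi$. This gives the second estimate.
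\end{proof}

\section{The absolutely continuous spectrum}

\subsection{The resolvent of the model}
On each end, the combinations $\varphi_1\pm\varphi_2$ split $\Ko$ into two \emph{channels}. In a channel, $\Ko$ acts on even functions as the Fourier multiplier $m=\pm\omega_e\widehat p$. A channel is \emph{open} at $\lambda\in\J$ if $m(k_\lambda)=\lambda$ for some, necessarily unique, $k_\lambda>0$. The number of open channels is
\[
n(\lambda)=\#\{e:\ |\lambda|<b_e\}.
\]
For $g\in L^1(\Sigma)$, let $\xi_\lambda(g)\in\CC^{n(\lambda)}$ be the vector of the numbers $\widehat g(k_\lambda)$, one for each open channel. We write $R_0(\lambda)=(\Ko-\lambda)^{-1}$ for nonreal $\lambda$.

\begin{lemma}\label{lem:R0}
In each channel, $R_0(\lambda)+\lambda^{-1}$ is convolution with a function that is analytic in $\lambda\notin\RR$ and is $O(\la t\ra^{-2})$, locally uniformly in $\lambda$. Each $\lambda_0\in\J$ is the center of a disk $U$ such that, for nonreal $\lambda\in U$,
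\begin{equation}\label{split}
R_0(\lambda)=Q(\lambda)+PG(\lambda)P,
\end{equation}
with $Q$ and $G$ as follows. On $\Sigma_0$, $Q=-\lambda^{-1}$ and $G=0$. In each channel, $Q+\lambda^{-1}$ is convolution with a function that is analytic in $\lambda\in U$ and is $O(\la t\ra^{-2})$. In a channel that is not open at $\lambda_0$, $G=0$. In an open channel, $k_\lambda$ extends analytically to $U$, and $G$ is convolution with
\[
\frac{ik_\lambda\,e^{i\kappa|t|}}{\kappa\, m'(k_\lambda)\widehat\psi(k_\lambda)^2},\qquad \kappa=\pm k_\lambda,\quad\im\kappa>0 .
\]
\end{lemma}
\begin{proof}
In an open channel, the symbol of $Q+\lambda^{-1}$ is
\[
\frac1{m(k)-\lambda}+\frac1\lambda-\frac{2k_\lambda}{m'(k_\lambda)\widehat\psi(k_\lambda)^2}\,\frac{\widehat\psi(k)^2}{k^2-k_\lambda^2},
\]
because $(k^2-\kappa^2)^{-1}$ is the Fourier transform of $ie^{i\kappa|t|}/(2\kappa)$. The poles at $k=\pm k_\lambda$ cancel. So the symbol is even, analytic in $\lambda\in U$, smooth on $[0,\infty)$, and rapidly decreasing with its derivatives. Two integrations by parts give the decay $\la t\ra^{-2}$. In the other cases we argue in the same way without the last term.
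\end{proof}

Formula \eqref{split} defines boundary values $G^\pm(\lambda)$ and $R_0^\pm(\lambda)$ from $\pm\im\lambda>0$ at $\lambda\in\J$. The operator $Q$ is bounded on $L^1$ and on $\X$, and $G:L^1\to L^\infty$ is uniformly bounded. The map $(\lambda,g)\mapsto R_0(\lambda)g$ is continuous from $L^1$ to $L^1_{loc}(\Sigma)$ up to $\J$, from either side. For $g\in\X$, dominated convergence gives $(\Ko-\lambda)R_0^\pm g=g$, so $R_0^\pm$ is injective on $\X$. In an open channel,
\begin{align}
R_0^\pm g(t)&=\pm\frac{i\,\widehat g(k_\lambda)}{|m'(k_\lambda)|}\,e^{\pm i\kappa t}+o(1)\quad\text{as }t\to\infty,\label{asym}\\
R_0^+g-R_0^-g&=\frac{2i\,\widehat g(k_\lambda)}{|m'(k_\lambda)|}\cos k_\lambda t,\label{jump}
\end{align}
where now $\kappa=k_\lambda\operatorname{sgn}m'(k_\lambda)$. Outside the open channels $R_0^+=R_0^-$.

\subsection{The limiting absorption principle}
Let $\Y=L^2(\Sigma,V^{-1}dt)$, so that $\X\subset\Y\subset L^1$. The space $\F$ is dense in the mean-zero hyperplane of $\Y$. Put $M(\lambda)=\W R_0(\lambda)$ and $R(\lambda)=(\K-\lambda)^{-1}$, the latter acting on $\Hs$.

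\begin{prop}\label{prop:lap}
The operator $M(\lambda)$ is Hilbert--Schmidt on $\Y$, analytic in $\lambda\notin\RR$, and continuous up to $\J$ from either side, with boundary values $M^\pm(\lambda)$. It satisfies $|M(\lambda)g|\lesssim\|g\|_{\Y}V$, locally uniformly up to $\J$. The set
\[
\N=\{\lambda\in\J:\ I+M^+(\lambda)\text{ is not invertible on }\Y\}
\]
is closed in $\J$ and has measure zero. For mean-zero $f\in\X$ and $\lambda\notin\RR$,
\begin{equation}\label{res}
R(\lambda)f=R_0(\lambda)(I+M(\lambda))^{-1}f .
\end{equation}
As a function with values in $L^1_{loc}(\Sigma)$, this extends continuously to $\J\setminus\N$ from either side, with boundary values $R^\pm(\lambda)f$.
\end{prop}
\begin{proof}
Near $\J$ we have $M=\W Q+(\W P)GP$. By Lemmas \ref{lem:W}, \ref{lem:WP} and \ref{lem:R0}, $M$ has a kernel bounded by $CV(t)$. This kernel is continuous in $\lambda$ up to $\J$, by dominated convergence. Away from $\RR$, the same bound and analyticity follow from the first statement of Lemma \ref{lem:R0}. Such a kernel has Hilbert--Schmidt norm at most $C\int V$ on $\Y$, and dominated convergence gives continuity in that norm.

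Let $\lambda\notin\RR$, let $f\in\X$ have mean zero, and suppose that $g\in\Y$ solves $(I+M)g=f$. Then $g\in\X$ and $\varphi=R_0g\in\X$, and $(\K-\lambda)\varphi=f$. By \eqref{mean}, $\varphi$ has mean zero. So $\varphi\in\Hs$ and $\varphi=R(\lambda)f$. For $f=0$ this gives $g=0$. Hence $I+M$ is invertible, and \eqref{res} holds.

The regularized determinant $\det_2(I+M(\lambda))$ is analytic in the upper half-plane, is continuous up to $\J$, and vanishes exactly where $I+M$ is not invertible \cite[Chapter 9]{Simon}. A function that is continuous on a closed half-disk, analytic inside, and not identically zero vanishes only on a null subset of the diameter. So $\N$ is a null set, closed in $\J$. Finally, $M^-$ is the complex conjugate of $M^+$, so $I+M^-$ is also invertible on $\J\setminus\N$. The last assertion follows.
\end{proof}

One element of the range of $I+M^\pm$ is needed twice below. Take a bounded $\varphi_0$ supported in $\Sigma_0$, with nonzero mean. For $\lambda\in\J$, \eqref{mean} shows that
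\begin{equation}\label{f0}
f_0:=(I+M^\pm(\lambda))(-\lambda\varphi_0)=(\K-\lambda)\varphi_0\quad\text{has nonzero mean.}
\end{equation}

\begin{theorem}\label{thm:ac}
Let $\Om$ be admissible.
\begin{enumerate}[(a)]
\item The absolutely continuous part of $\K$ on $\Hs$ is unitarily equivalent to multiplication by $\lambda$ on $\bigoplus_eL^2(-b_e,b_e)$. In particular, $\sigma(\K)=\sigma_{ac}(\K)=[-1/2,1/2]$ if $\Om$ has a cusp.
\item The singular part of $\K$ has its spectrum in the closed null set $\N\cup\T$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\mathbb E$ be the spectral resolution of $\K$. For $w\in\mathcal D$, define $v_w\in\Hs$ by $\la\varphi,v_w\ra_{\Hs}=\varphi(w)$. These vectors are total in $\Hs$. By Stone's formula and Proposition \ref{prop:lap}, for $f\in\F$ the measure $\la\mathbb E(\cdot)f,v_w\ra_{\Hs}$ is absolutely continuous on $\J\setminus\N$, with density
\begin{equation}\label{dens}
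\frac1{2\pi i}\int_\Sigma (w\circ\gamma)\,\big(R^+(\lambda)f-R^-(\lambda)f\big)\,dt .
\end{equation}
This proves (b).

Fix $\lambda\in\J\setminus\N$, and let $g^\pm=(I+M^\pm)^{-1}f\in\X$. Then
\begin{gather*}
R^+f-R^-f=(R_0^+-R_0^-)g^-+R_0^+(g^+-g^-),\\
(I+M^+)(g^+-g^-)=-(\W P)(G^+-G^-)Pg^- .
\end{gather*}
Both $(R_0^+-R_0^-)g^-$ and $(G^+-G^-)Pg^-$ depend only on $\xi=\xi_\lambda(g^-)$. So $R^+f-R^-f$ is a linear function of $\xi$. It also determines $\xi$: by \eqref{asym} and \eqref{jump}, the coefficient of $e^{-i\kappa t}$ in its asymptotics in an open channel is a fixed nonzero multiple of the corresponding entry of $\xi$.

The continuous map $f\mapsto\xi_\lambda((I+M^-)^{-1}f)$ sends $\Y$ onto $\CC^{n(\lambda)}$. It annihilates the function $f_0$ of \eqref{f0}, so it is still onto when restricted to the mean-zero hyperplane.

Choose a sequence $f_j\in\F$ that is dense both in this hyperplane and in $\Hs$, and a dense sequence $w_l\in\mathcal D$. We have shown that the matrix formed by \eqref{dens} with $f=f_j$ and $w=w_l$ has rank $n(\lambda)$. Now write the absolutely continuous part of $\K$ as multiplication by $\lambda$ on a direct integral $\int^\oplus\mathfrak h(\lambda)\,d\lambda$. For almost every $\lambda$, the matrix consists of the inner products $\la f_j(\lambda),v_{w_l}(\lambda)\ra$, and both families are total in $\mathfrak h(\lambda)$. Hence $\dim\mathfrak h(\lambda)=n(\lambda)$ almost everywhere, which is (a).
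\end{proof}

\section{The singular spectrum}
We now identify the points of $\N$. The first lemma relates energy to outgoing amplitude.

\begin{lemma}\label{lem:flux}
Let $\lambda_n\to\lambda\in\J$ with $\eta_n=\im\lambda_n>0$. Let $g_n\to g$ in $\Y$ with $|g_n|\lesssim V$, and suppose that $\varphi_n=R_0(\lambda_n)g_n$ has mean zero. Then
\[
|\xi_\lambda(g)|^2\lesssim\liminf\eta_n\|\varphi_n\|^2_{\Hs}\le\limsup\eta_n\|\varphi_n\|^2_{\Hs}\lesssim|\xi_\lambda(g)|^2 .
\]
\end{lemma}
\begin{proof}
Write $\varphi_n=Qg_n+Pa_n$ with $a_n=GPg_n\in\X$. The term $Qg_n$ has mean zero and is $O(V)$, so it is bounded in $\Hs$. In each channel $\widehat g_n\to\widehat g$ uniformly. By Plancherel's theorem, in an open channel,
\[
\eta_n\|P\varphi_n\|^2_{L^2(\RR)}=\frac1{2\pi}\int\frac{\eta_n|\widehat\psi\,\widehat g_n|^2}{|m(k)-\lambda_n|^2}\,dk\longrightarrow\frac{|\widehat\psi(k_\lambda)\widehat g(k_\lambda)|^2}{|m'(k_\lambda)|}.
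\]
In the same way, $\eta_n\|a_n\|_{L^2}^2$ tends to a positive multiple of $|\widehat g(k_\lambda)|^2$. In the other channels both limits are zero. The functions $P\varphi_n$ are uniformly bounded, so the set $\{t\le2\}$ does not contribute to the limit. Lemma \ref{lem:energy} completes the proof.
\end{proof}

\begin{lemma}\label{lem:blow}
Let $\lambda\in\J$, $f\in\F$, and $\lambda_n=\lambda+i\eta_n$ with $\eta_n\downarrow0$. Suppose that $N_n=\|(I+M(\lambda_n))^{-1}f\|_{\Y}\to\infty$. Then, along a subsequence, $N_n^{-1}R(\lambda_n)f\to R_0^+(\lambda)g$ in $L^1_{loc}$, where
\begin{equation}\label{exc}
(I+M^+(\lambda))g=0,\qquad \|g\|_{\Y}=1,\qquad \xi_\lambda(g)=0,\qquad \int_\Sigma Q(\lambda)g=0 .
\end{equation}
\end{lemma}
\begin{proof}
The unit vectors $g_n=N_n^{-1}(I+M(\lambda_n))^{-1}f$ satisfy $g_n=f/N_n-M(\lambda_n)g_n$. So $|g_n|\lesssim V$, and by compactness a subsequence converges to a unit vector $g\in\ker(I+M^+(\lambda))$. Write
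\[
\varphi_n=N_n^{-1}R(\lambda_n)f=Q(\lambda_n)g_n+Pa_n,\qquad |a_n|\lesssim1 .
\]
Both $\varphi_n$ and $Pa_n$ have mean zero, which gives the last identity in \eqref{exc}.

The function $\Scal[f]$ is bounded on $\p\Om$ and Lipschitz near the vertices. Since $\psi$ has mean zero and $\dot\gamma\in L^1$, we have $P(\Scal[f]\circ\gamma)\in L^1(\Sigma)$. Hence $|\la\varphi_n,f\ra_{\Hs}|\lesssim1$, and
\[
\eta_n\|\varphi_n\|^2_{\Hs}=N_n^{-1}|\im\la\varphi_n,f\ra_{\Hs}|\to0 .
\]
Lemma \ref{lem:flux} gives $\xi_\lambda(g)=0$.
\end{proof}

The next lemma is the only place where tameness is used. In the variable $t$, condition \eqref{tame} reads $\int_0^\infty t^2V^3\,dt<\infty$.

\begin{lemma}\label{lem:decay}
Suppose that all cusps are tame and that $g$ satisfies \eqref{exc}. Then $a=G^+(\lambda)Pg$ belongs to $L^2(\Sigma)$, with a norm bounded locally uniformly in $\lambda\in\J$.
\end{lemma}
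\begin{proof}
We have $|g|\lesssim V$ and $|a|\lesssim1$. The function $\varphi_1=Qg$ is $O(V)$, and $g=-\W\varphi_1-\W Pa$. In an open channel, $\widehat g(k_\lambda)=0$ gives
\[
\int_\RR e^{i\kappa|t-s|}Pg(s)\,ds=2i\int_t^\infty\sin(\kappa(s-t))\,Pg(s)\,ds .
\]
Thus, on each end,
\begin{equation}\label{volt}
|a(t)|\lesssim\int_t^\infty|Pg|,
\end{equation}
where the integral is taken over both half-lines. On a corner this is $O(\la t\ra^{-1})$, as required. On a cusp we claim that, for large $t$,
\begin{equation}\label{claim}
|Pg(t)|\lesssim V(t)^{3/2}+V(t)\int_\Sigma\la t-s\ra^{-2}|a(s)|\,ds .
\end{equation}

To prove \eqref{claim}, evaluate $V,\delta,h,r$ at $t$. Let $D$ be the set of $s$ in this end with $|s-t|\le c_0/(2\delta)$, so that $\int_DV(s)\,ds\lesssim\delta$. By Lemmas \ref{lem:W} and \ref{lem:WP}, both $\W[1_D\varphi_1]$ and $\W P[1_Da]$ are bounded on $[t-1,t+1]$ by the right-hand side of \eqref{claim}.

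It remains to show that $|P\W\varphi_2(t)|\lesssim V\delta$ for
\[
\varphi_2=1_{\Sigma\setminus D}\,\varphi_1+P[1_{\Sigma\setminus D}\,a].
\]
By dominated convergence we may assume that $a$ has compact support, as long as our bounds involve only $\|a\|_{L^\infty}$. Since $\varphi_2$ is bounded and $p*\psi=O(\la\cdot\ra^{-6})$, we have $|P\Ko\varphi_2(t)|\lesssim\delta^5$. Next,
\[
P\K\varphi_2(t)=\frac{\omega(t)}{2\pi}\int_\Sigma\im\Phi(\gamma(s))\,\varphi_2(s)\,ds,\qquad
\Phi(z)=\int\frac{\psi(\tau)\dot\gamma(t+\tau)}{\gamma(t+\tau)-z}\,d\tau .
\]
Integration by parts gives $\Phi'(z)=\int\psi'(\tau)(\gamma(t+\tau)-z)^{-1}d\tau$. By \eqref{multi2} with $\chi=\psi'$, and because $\Phi(\infty)=0$,
\[
|\Phi'(z)|\lesssim\frac{Vh}{|z-\gamma(t)|^2},\qquad |\Phi(z)|\lesssim\frac{Vh}{r}=V\delta\qquad\text{for }|z-\gamma(t)|\gtrsim r .
\]
By \eqref{far}, these bounds apply within unit distance of $\Sigma\setminus D$. So the first term of $\varphi_2$ contributes $O(V\delta\|\varphi_1\|_{L^1})$. Since each $\psi_s$ has mean zero, the second contributes at most a constant times
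\[
\int_{\p\Om\cap\{|z-\gamma(t)|\gtrsim r\}}|\Phi'(z)|\,d\sigma(z)\lesssim\frac{Vh}r=V\delta .
\]
This proves \eqref{claim}.

Let $A(t)$ be the supremum of $|a(s)|$ over $s\ge t$ in this end. By \eqref{volt} and \eqref{claim},
\[
A(t)\lesssim\int_t^\infty V^{3/2}+\Big(A(t/2)+\frac1t\Big)\int_t^\infty V .
\]
Hardy's inequality and tameness give
\[
\int_0^\infty\Big(\int_t^\infty V^{3/2}\Big)^2dt\le4\int_0^\infty t^2V^3\,dt<\infty .
\]
Hence there are $T>0$ and $A_0\in L^2(T,\infty)$, locally independent of $\lambda$, such that $A(t)\le A_0(t)+\frac12A(t/2)$ for $t\ge T$. For every $T'>T$ we get
\[
\|A\|_{L^2(T,T')}\le\|A_0\|_{L^2}+2^{-1/2}\|A\|_{L^2(T/2,T')}.
\]
As $A$ is bounded, the last term can be absorbed, and we let $T'\to\infty$.
\end{proof}

\begin{theorem}\label{thm:sc}
Let $\Om$ be admissible.
\begin{enumerate}[(a)]
\item Every eigenvalue of $\K$ on $\Hs$ outside $\T$ belongs to $\N$ and has finite multiplicity.
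\item If all cusps are tame, then $\N$ is exactly the set of eigenvalues outside $\T$, and it has no accumulation point outside $\T$. In particular, $\K$ has no singular continuous spectrum.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Let $\lambda\in\J$ be an eigenvalue, with eigenprojection $\Pi$. Take $f\in\F$ with $\Pi f\ne0$. Then $-i\eta R(\lambda+i\eta)f\to\Pi f$ in $\Hs$ as $\eta\downarrow0$. This forces $N_n\to\infty$ in Lemma \ref{lem:blow}, since otherwise $R(\lambda_n)f$ would be bounded in $L^1_{loc}$ along a subsequence. Thus $\lambda\in\N$. Comparing the two limits on $\mathcal D$, we see that $\Pi f$ is a multiple of $R_0^+g\neq0$, with $g$ in the finite-dimensional space $\ker(I+M^+(\lambda))$. Since $\F$ is dense, $\Pi$ has finite rank.

(b) Let $\lambda\in\N$. The range of $I+M^+(\lambda)$ is a closed proper subspace of $\Y$. By \eqref{f0} it contains a function of nonzero mean, so it misses some $f\in\F$. For this $f$ we have $N_n\to\infty$, since a weak limit of a bounded subsequence would solve $(I+M^+)g=f$. Lemma \ref{lem:blow} therefore provides $g$ satisfying \eqref{exc}.

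Put $a=G^+Pg$ and $\varphi=R_0^+g=Qg+Pa$. The truncations $\varphi^{(n)}=Qg+P[1_{\{t\le n\}}a]$ are mean-zero elements of $\X$. By Lemmas \ref{lem:energy} and \ref{lem:decay} they converge in $\Hs$. The limit coincides with $\varphi$ away from the vertices, and $\|\varphi\|_{\Hs}\lesssim1$ locally uniformly in $\lambda$. Moreover, in $L^1_{loc}$,
\[
(\K-\lambda)\varphi^{(n)}=(\Ko-\lambda)\varphi^{(n)}+\W\varphi^{(n)}\longrightarrow g+M^+g=0 .
\]
As $R_0^+$ is injective, $\varphi$ is an eigenvector.

Suppose that distinct points $\lambda_n\in\N$ converge to $\lambda\in\J$, and let $g_n,\varphi_n$ be as just constructed. The $\varphi_n$ are orthogonal and bounded in $\Hs$, so they tend weakly to zero. On the other hand, $g_n=-M^+(\lambda_n)g_n$ has a subsequence converging in $\Y$ to a unit vector $g\in\X$. Along it, $\varphi_n\to R_0^+(\lambda)g\ne0$ in $L^1_{loc}$, a contradiction. Hence $\N\cup\T$ is countable, and the last assertion follows from Theorem \ref{thm:ac}\,(b).
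\end{proof}

\section{Plasmon resonance and embedded eigenvalues}
Let $\Om$ have permittivity $\epsilon_c+i\eta$, with $\epsilon_c<0$ and $\eta>0$, in a background of permittivity $1$. Let the incident potential $F$ be harmonic near $\overline\Om$. The total potential is $u_\eta=F+\Scal[\varphi_\eta]$, where
\[
(\lambda_\eta I-\K)[\varphi_\eta]=\p_\nu F,\qquad \lambda_\eta=\frac{\epsilon_c+1+i\eta}{2(\epsilon_c-1+i\eta)} .
\]
For the crescent, the rate of resonance was found in \cite{JL}. The same rate holds in general.

\begin{prop}
Let $\Om$ be admissible and $\lambda_0\in\J\setminus\N$. Put $\xi=\xi_{\lambda_0}\big((I+M^-(\lambda_0))^{-1}\p_\nu F\big)$. As $\eta\downarrow0$,
\[
\|\nabla u_\eta\|_{L^2(\Om)}\asymp\eta^{-1/2}\ \text{ if }\xi\ne0,\qquad \|\nabla u_\eta\|_{L^2(\Om)}=o(\eta^{-1/2})\ \text{ if }\xi=0 .
\]
The densities $\varphi_\eta$ converge in $L^1_{loc}$ away from the vertices. On each arc of a cusp, the limit density with respect to arc length has the form
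\[
\frac{C\,e^{\pm ik\,t(x)}+o(1)}{h(x)}\quad\text{as }x\to0,\qquad k=\ln\frac1{2|\lambda_0|}.
\]
\end{prop}
\begin{proof}
The density $\p_\nu F$ lies in $\X$ and has mean zero, and $-\im\lambda_\eta\asymp\eta$. By \eqref{form},
\[
\|\nabla\Scal[\varphi_\eta]\|^2_{L^2(\Om)}=\big\la(\tfrac12I-\K)[\varphi_\eta],\varphi_\eta\big\ra_{\Hs}=(\tfrac12-\re\lambda_\eta)\|\varphi_\eta\|_{\Hs}^2+O(\|\varphi_\eta\|_{\Hs}).
\]
So the rate follows from \eqref{res} and the complex conjugate of Lemma \ref{lem:flux}. The other assertions follow from Proposition \ref{prop:lap} and \eqref{asym}, since $|\dot\gamma_j|/h\to1$ and $t(\tilde x_j)-t(x)=O(\mu)\to0$.
\end{proof}

Finally, the eigenvalues allowed by Theorem \ref{thm:sc} do occur. We adapt the symmetry argument that Li and Shipman \cite{LS} used for corners.

\begin{prop}\label{prop:emb}
For every $N$ there is a Jordan domain, smooth except for one tame cusp, for which $\K$ has at least $N$ eigenvalues, counted with multiplicity, in the interior of $\sigma_{ac}(\K)=[-1/2,1/2]$.
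\end{prop}
\begin{proof}
Consider the ellipse $x^2+y^2/4<1$. Its NP operator has the eigenvalues $\frac12(-\frac13)^n$, $n\ge1$, with eigenfunctions that are even in $y$ (see \cite{AK}). By density, the form \eqref{form} is negative definite on an $N$-dimensional space of bounded, even, mean-zero densities that vanish near $(1,0)$. Replace a short arc around $(1,0)$ by a symmetric outward cusp with $h\asymp x^2$, and call the new domain $\Om$. These densities and their potentials are unchanged. If the area of the modification is small, then \eqref{form} for $\Om$ is still negative definite on the same space.

The constructions of Section 3 commute with the reflection $y\mapsto-y$. On densities that are even in $y$, the only nonzero symbol of $\Ko$ is $\frac12e^{-|k|}$. So the restriction of $M(\lambda)$ to these densities is analytic in $\CC\setminus[0,\frac12]$. By \eqref{res} and the analytic Fredholm theorem, $R(\lambda)f$ is meromorphic there, with values in $L^1$, for even $f\in\F$. Hence the negative spectrum of the even part of $\K$ consists of eigenvalues, and their total multiplicity is at least $N$.

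None of them equals $-1/2$. Indeed, by \eqref{form} the potential of such an eigenvector would be constant outside $\Om$, hence on $\p\Om$, and the eigenvector would be orthogonal to $L^2_0(\p\Om)$. Theorem \ref{thm:ac} completes the proof.
\end{proof}

\end{document}
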